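# Diffusion approximation error for multiclass queueing networks: Stein's method for an arbitrary reflection matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the steady-state error of approximating a multiclass queueing network, with static buffer priorities and general primitives, by a semimartingale reflected Brownian motion (SRBM). Let the spare capacity be of order $\delta$, and assume fluid conditions for state-space collapse and stability. For every completely-$\mathcal S$ reflection matrix, that is, whenever the SRBM exists, the Wasserstein error is $O(\delta^\kappa)$ for some $\kappa>0$. If the network has two stations, or if its Skorokhod map is Lipschitz, the error for smooth test functions has the optimal order $\delta$. Mean queue lengths are then predicted to within a bounded number of customers.

Methodologically, we establish Stein factor bounds for general SRBMs. The factors may blow up where faces of the orthant meet. We show that the oscillation of the Poisson equation solution near such an edge always decays faster than the number of visits to the edge grows. An induction over scales transfers this estimate to the network, and so turns a qualitative limit theorem into an error bound.

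## 1. Introduction

SRBMs are the standard approximations for queueing networks in heavy traffic. They replace a process with many classes and general clocks by a diffusion with one coordinate per station. Limit theorems justify the replacement as the loads tend to one, but they do not say how quickly the approximation becomes accurate.

Stein's method addresses this question by substituting the solution of the diffusion's Poisson equation into the basic adjoint relationship (BAR) of the queueing system. Braverman and Scully (2024) developed the method for general primitives and identified two obstacles. The first is that the error contains boundary terms that are hard to bound at the right order. The second, also raised by Braverman and Dai (2017), is the lack of derivative bounds, or Stein factor bounds, for multidimensional SRBMs.

In this paper we overcome both obstacles for multiclass priority networks. These networks are not monotone, and their reflection matrices have no fixed sign pattern. In general one knows only that the matrix is completely-$\mathcal S$. The Skorokhod problem may then have several solutions, so a pathwise comparison is not available. Uniform Stein factor bounds cannot be expected either, because even in two dimensions the boundary value problem has local solutions with unbounded second derivatives.

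Our approach is to weigh each singularity against how often it is seen. Call an intersection of two or more faces an *edge*. Within distance $s$ of an edge, the Poisson equation solution differs from a harmless affine function by about $s^\beta$. The SRBM makes about $s^{-\alpha}$ visits to that region. A system that resembles the SRBM only above scale $s$ should therefore incur an error of about $s^{\beta-\alpha}$ there. We prove three statements.

1. For every SRBM and every edge, $\beta-\alpha>0$.
2. If the Skorokhod map is Lipschitz, or if the SRBM approximates a stable two-station network, then $\beta-\alpha>1$.
3. The error of the network is of order $\delta$ if all these gaps exceed one. Otherwise it is $O(\delta^\kappa)$ for every $\kappa$ below the smallest gap.

Our constants depend on the network and are not explicit. Outside the cases in statement 2, we do not determine the best exponent.

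### 1.1. Literature review

Taylor and Williams (1993) constructed SRBMs for all completely-$\mathcal S$ matrices. Bramson (1998) and Williams (1998a,b) proved process-level limit theorems for multiclass networks; see Bramson and Dai (2001) and Chen and Ye (2001) for priority disciplines. Chen and Shen (2000) give finite-horizon strong approximations in the feedforward case.

Convergence of stationary distributions was proved for single-class networks by Gamarnik and Zeevi (2006) and Budhiraja and Lee (2009). Multiclass results, under various further conditions, are due to Gurvich (2014b), Ye and Yao (2018), and Braverman et al. (2024). Cao et al. (2022) derive steady-state collapse from a fluid condition. None of these papers gives a rate of convergence, and we know of no earlier rate for a general completely-$\mathcal S$ matrix.

Gurvich (2014a) obtained Stein factor bounds from Schauder estimates for diffusions without reflection. First derivatives of reflected processes with Lipschitz Skorokhod maps are studied by Lipshutz and Ramanan (2018), and are applied to resolvents by Lu and Zhu (2026).

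We borrow several ideas. The compensated process and its use in the BAR are from Braverman and Scully (2024). That a diffusion leaving a vertex forgets its starting point scale by scale underlies the uniqueness proofs of Bass and Pardoux (1987) and Kwon and Williams (1991). Applying a qualitative limit theorem at every intermediate scale is the compactness method of Avellaneda and Lin (1987).

### 1.2. Notation

We write $|x|$ for the maximum norm and $x_{(m)}$ for the $m$th smallest coordinate of $x\in\mathbb R^d$, with $x_{(m)}=\infty$ for $m>d$. Face $i$ is $\{x_i=0\}$. The cube $D(x,s)$ consists of the points of the state space within distance $s$ of $x$. The $i$th column of $R$ is $R_i$, and $M:N=\operatorname{tr}(M^{\mathsf T}N)$.

Let $\mathrm{Lip}(1)$ be the 1-Lipschitz functions and $d_W$ the associated Wasserstein distance. Let $\mathcal M_2$ be the functions in $\mathrm{Lip}(1)$ with a 1-Lipschitz gradient. The positive constants $C,c$ may change from line to line, and never depend on $\delta$ or on the test function. We write $\asymp$ for equality up to such constants.

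### 1.3. Outline for the rest of the paper

Section 2 gives the model and the results. Section 3 studies the SRBM near an edge, and Section 4 derives the Stein factor bounds. Section 5 expands the BAR and bounds the error. Section 6 lists open problems. The appendices contain supporting proofs for the network.

## 2. The multiclass priority network

### 2.1. The model

There are $d$ single-server stations and finitely many classes, each served at one station. Class $k$ has external renewal arrivals with rate $a_k\ge0$ and interarrival time $U_k$; this stream is absent if $a_k=0$. Its service requirements are i.i.d. copies of $S_k$, with mean $m_k$. After service, a customer joins class $l$ with probability $P_{kl}$ and otherwise leaves. All primitives are independent, and $P$ has spectral radius below one.

Each station ranks its classes strictly and uses preemptive-resume priority, serving in order of arrival within a class. Let $\lambda=(\mathrm{Id}-P^{\mathsf T})^{-1}a$. We assume that $\lambda>0$ and
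$$\sum_{k\text{ at }j}\lambda_km_k=1,\qquad 1\le j\le d .$$
Station $j$ works at speed $1+\delta\chi_j$ for a fixed $\chi_j>0$, so its load is $1/(1+\delta\chi_j)$.

The Markov state is $Z(t)=(Q(t),r^a(t),r^s(t))$. It records the class counts, the residual interarrival times, and the residual service requirements. For an empty class, $r^s_k$ is the requirement of its next customer. We split $Q$ into $Q_L\in\mathbb R^d_+$, the counts of the lowest class at each station, and the remaining counts $Q_H$.

Set $A=(\mathrm{Id}-P^{\mathsf T})\operatorname{diag}(m)^{-1}$. A *fluid solution* is a Lipschitz pair $(Q,T)$ with $T$ nondecreasing, $T(0)=0$, and
$$Q(t)=Q(0)+at-AT(t)\ge0 .$$
It must also satisfy the priority constraint. For each class $k$ at station $j$, the function $(1+\delta\chi_j)t-\sum_lT_l(t)$ is nondecreasing and increases only when $\sum_lQ_l(t)=0$. Both sums are over the classes at $j$ ranked at least as high as $k$.

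### 2.2. The diffusion approximation

Let $W_{jk}=\sum_{l\text{ at }j}(A^{-1})_{lk}$ be the mean work that a class $k$ customer has yet to bring to station $j$. Let $W_L$ consist of the columns of $W$ for the lowest classes. Let $\phi_k$ be the unit vector of the class that follows $k$, or zero if the customer leaves. Define
$$\Gamma=\sum_ka_k\operatorname{Cov}(a_kU_ke_k)+\sum_k\lambda_k\operatorname{Cov}(\phi_k+S_kAe_k),$$
$$R=W_L^{-1},\qquad b=-R\chi,\qquad \Sigma=RW\,\Gamma\,W^{\mathsf T}R^{\mathsf T}.$$

A pair $(y,l)$ solves the *Skorokhod problem* for a path $x$ if $y=x+Rl\ge0$, and each $l_i$ is nondecreasing, starts at zero, and increases only when $y_i=0$. The SRBM
$$Y(t)=Y(0)+B(t)+bt+RL(t)$$
is a weak solution of this problem, where $B$ is a Brownian motion with covariance $\Sigma$.

The matrix $R$ is *completely-$\mathcal S$* if each principal submatrix maps some positive vector to a positive vector. We call $R$ *Lipschitz* if, in addition, the solution is unique for continuous paths and $x\mapsto(y,l)$ is Lipschitz in the uniform norm. One sufficient condition is that the entrywise absolute value of $\mathrm{Id}-R\operatorname{diag}(R)^{-1}$ has spectral radius below one (Harrison and Reiman 1981, Dupuis and Ishii 1991).

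We make the following assumptions.

- **(A1)** The $U_k$ and $S_k$ are positive and have finite moments of some order above three.
- **(A2)** $W_L$ and $\Sigma$ are invertible, and $R$ is completely-$\mathcal S$.
- **(A3)** There is a $t_0$ such that every fluid solution with $\delta=0$ has $Q_H(t)=0$ for $t\ge t_0|Q_H(0)|$.
- **(A4)** For every $x\geq 0$, every solution $y$ of the Skorokhod problem for $x+bt$ tends to zero.

Assumption (A3) is a state-space collapse condition of the kind used by Chen and Ye (2001) and Cao et al. (2022). Assumption (A4) is the stability condition of Dupuis and Williams (1994). Under it the SRBM has a unique stationary distribution, and we let $Y$ have this distribution. Given (A2), condition (A4) holds whenever the network's fluid model is stable for small $\delta>0$; see Appendix B.

### 2.3. The main results

For $I\subset\{1,\dots,d\}$ with $|I|\ge2$, let $Y^I$ be the driftless SRBM on $\mathbb R_+^I$ with data $(\Sigma_{II},R_{II})$. Let $\sigma_s$ be the first time that $|Y^I|\ge s$. Define
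$$N_I(s)=s^{-2}\sup_x\mathbb E_x\int_0^{\sigma_1}1(|Y^I(t)|\le s)\,dt,\qquad \alpha_I=\lim_{s\to0}\frac{\log N_I(s)}{\log(1/s)} .$$
Lemma 3 shows that the limit exists.

A locally bounded Borel function $u$ is *harmonic* on a relatively open set if $u(x)=\mathbb E_xu(Y^I(\sigma))$ for each stopping time $\sigma$ up to which the process stays in a fixed compact subset. Let $\beta_I$ be the supremum of those $\beta$ for which
$$|u(x)-u(0)|\le C_\beta|x|^\beta\sup|u|$$
for all $u$ harmonic on $\{|x|<1\}$. The *edge gap* is
$$\gamma_*=\min_{|I|\ge2}(\beta_I-\alpha_I),$$
with $\gamma_*=\infty$ when $d=1$. It depends only on $\Sigma$ and $R$.

**Theorem 1.** *Assume (A1)–(A4). For all sufficiently small $\delta$, every stationary distribution of the network satisfies $\mathbb E|Q_H|\le C$ and the following bounds.*

*(a) For each $0<\kappa<\min(\gamma_*,1)$,*
$$d_W(\delta Q_L,Y)\le C\delta^\kappa .$$

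*(b) If $\gamma_*>1$, then*
$$\sup_{h\in\mathcal M_2}|\mathbb Eh(\delta Q_L)-\mathbb Eh(Y)|\le C\delta .$$
*In particular, $|\mathbb EQ_L-\mathbb EY/\delta|\le C$.*

**Theorem 2.** *Let $R$ be completely-$\mathcal S$ and let $\Sigma$ be positive definite.*

*(a) Always, $\gamma_*>0$.*

*(b) If $R$ is Lipschitz, then $\gamma_*>1$.*

*(c) If $d=2$ and $\det R>0$, then $\gamma_*>1$.*

Thus (A1)–(A4) always give a polynomial rate. The order in Theorem 1(b) cannot be improved. For the $M/G/1$ queue with $\chi=1$ and squared coefficient of variation $c_S^2$, the Pollaczek–Khinchine formula gives $\delta\mathbb EQ-\mathbb EY=\delta(1-c_S^2)/(2+2\delta)$.

Call a network *ordered* if its classes can be numbered so that customers move only to larger numbers and each station gives priority to smaller numbers. Feedforward networks with arbitrary priorities are ordered, and so are first-buffer-first-served reentrant lines. The next result is proved in Appendix B.

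**Corollary 1.** *The conclusion of Theorem 1(b) holds for every two-station network satisfying (A1)–(A4). It also holds for every ordered network that satisfies (A1) and has an invertible $\Sigma$.*

## 3. The SRBM near an edge

This section proves Theorem 2. Besides $Y^I$, we use the driftless process $\widehat Y^I$ on $\mathbb R_+^I\times\mathbb R^{I^c}$ that has all $d$ coordinates but reflects only on the faces in $I$. Its $I$-coordinates form $Y^I$. Harmonic functions for $\widehat Y^I$ are defined in the same way.

### 3.1. Some basic estimates

We use three known facts about a completely-$\mathcal S$ matrix.

- The pair $(Y,L)$ exists and is unique in law, and $Y$ is Feller and strong Markov (Taylor and Williams 1993). Hence the driftless process obeys Brownian scaling, and agrees in law with $\widehat Y^I$ until it meets a face outside $I$.
- There is a $v>0$ with $v\cdot R_i>0$ for every $i$ (Reiman and Williams 1988).
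- Let $y=x+Rl\ge0$ be right-continuous with left limits, where $l$ is nondecreasing and $l_i$ increases only when $y_i\le\epsilon$. Then, on any interval (Williams 1998a, Theorem 5.1),
$$\operatorname{osc}(y)+\operatorname{osc}(l)\le C(\operatorname{osc}(x)+\epsilon).\tag{1}$$

The exit time $\sigma$ from $D(x,s)$, starting at $x$, therefore satisfies
$$\mathbb P(\sigma\le ts^2)\le Ce^{-c/t},\qquad \mathbb P(\sigma>ts^2)\le Ce^{-ct}.\tag{2}$$
The first bound follows from (1). The second holds because increments of $v\cdot Y$ dominate those of $v\cdot B$. For $s\le1$, both bounds remain true with drift $b$.

Apply Itô's formula to a function of $x_i$ with second derivative $1_{[0,\epsilon]}$ and first derivative bounded by $\epsilon$. With (1), this shows that the expected time spent within $\epsilon$ of a face during $[0,1]$ is at most $C\epsilon$. Combining this with (2) gives the following property.

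> **(P)** For every $\eta>0$ there is an $\epsilon>0$ such that, from any $x$, the process reaches distance $\epsilon s$ from all faces before leaving $D(x,s)$, with probability at least $1-\eta$.

Once it is in the interior, the process follows any prescribed tube at scale $s$ with probability bounded below. We call this, together with (P), the *support property*.

**Lemma 1.** *If $u\ge0$ is harmonic for $Y^I$ or $\widehat Y^I$ on a neighborhood of $D(x,2s)$, then $\sup_{D(x,s)}u\le C\inf_{D(x,s)}u$. Consequently, bounded harmonic functions satisfy a uniform local Hölder estimate, up to the faces and edges.*

*Proof.* Take $s=1$, and fix $x_0\in D(x,1)$ at distance at least $1/2$ from the faces. In the interior, $u$ solves $\Sigma:\nabla^2u=0$. Chains of classical Harnack inequalities give a $k$ such that
$$ct^ku(x_0)\le u(y)\le Ct^{-k}u(x_0)$$
whenever $y\in D(x,3/2)$ is at distance at least $t$ from the faces, $t\le1$. The left inequality and (P) give $u\ge cu(x_0)$ on $D(x,1)$.

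For the upper bound we use an iteration like that of De Silva and Savin (2020). Put $M(t)=\sup_{D(x,3/2-t)}u$ for $0<t\le1/2$. Property (P) at scale $t/2$, with $\eta=2^{-k-1}$, gives
$$M(t)\le Ct^{-k}u(x_0)+2^{-k-1}M(t/2).$$
Multiply by $t^k$ and take the supremum over $t$, which is finite. This yields $M(1/2)\le Cu(x_0)$. The Hölder estimate follows by applying the inequality to $u-\inf u$ and $\sup u-u$ on nested cubes. $\square$

Away from the edges, classical regularity holds. Let $G_Yg=\frac12\Sigma:\nabla^2g+b\cdot\nabla g$, and let $[\,\cdot\,]_\kappa$ be the Hölder seminorm. The next lemma also holds with $b=0$.

**Lemma 2.** *Suppose that $s\le1$ and that $D(x,s)$ meets at most one face, say face $i$. Let $g$ be continuous and $\psi$ Lipschitz. Suppose that $g(Y(t))+\int_0^t\psi(Y)$ is a martingale until $Y$ leaves $D(x,s)$. Then, on $D(x,s/2)$, we have $G_Yg=-\psi$, with $R_i\cdot\nabla g=0$ on face $i$. Moreover, for $0<\kappa<1$,*
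$$s|\nabla g|+s^2|\nabla^2g|+s^{2+\kappa}[\nabla^2g]_\kappa\le C\big(\sup|g|+s^2\sup|\psi|+s^3[\psi]_1\big)$$
*there. The bound holds for $\kappa=1$ after adding $Cs^4[\nabla\psi]_1$ on the right.*

*Proof.* The equation holds classically in the interior. Change coordinates linearly so that $\Sigma=\mathrm{Id}$, and mollify $g$ and $\psi$ in the directions parallel to the face. This preserves the martingale property, and all tangential derivatives become continuous up to the face.

Read the equation as an ordinary differential equation in the normal variable. It shows that the mollified function is $C^{2,1}$ up to the face. By Itô's formula, $\int R_i\cdot\nabla g\,dL_i$ is a continuous martingale of finite variation, so it vanishes. Starting on the face gives the boundary condition.

Now apply the Schauder estimates for oblique derivative problems (Gilbarg and Trudinger 2001, Section 6.7), and remove the mollification. For $\kappa=1$, apply these estimates to the tangential derivatives, and recover the third normal derivative from the equation. $\square$

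### 3.2. The gap is positive

For the rest of Section 3 we fix $I$ and drop it from the notation. An *$s$-passage* begins when $|Y|\le s$ and ends when $|Y|$ next equals $2s$. Let $\Phi_s(x)$ be the probability, from $x$, that $|Y|$ reaches $1$ before $s$.

**Lemma 3.** *Fix $M\ge2$. For $s\le1/(2M)$ and $|x|=Ms$,*
$$N(s)\asymp1/\Phi_s(x)\asymp\mathbb E_0[\text{number of $s$-passages before }\sigma_1].$$
*The limit $\alpha$ exists, $N(s)\ge cs^{-\alpha}$, and $0\le\alpha<1$.*

*Proof.* Lemma 1 makes all values of $\Phi_s$ on $\{2s\le|x|\le Ms\}$ comparable. After each passage, the chance that no other passage begins before $\sigma_1$ is such a value. By (2) and the support property, each passage spends mean time of order $s^2$ in $\{|x|\le s\}$. This proves the first assertion.

By scaling, an $s$-passage spends mean time at most $(st)^2N(t/2)$ in $\{|x|\le st\}$. Since $N(t/2)\le4N(t)$, we get $N(st)\le CN(s)N(t)$. Fekete's lemma and the monotonicity of $s^2N(s)$ give the limit and the lower bound. Also $\alpha\ge0$, because $N\ge c$.

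To prove $\alpha<1$, start with $v\cdot Y=1$ and stop when $v\cdot Y\in\{1/2,2\}$. Choose $w$ with $v\cdot w=0$ such that $x+w$ has a coordinate below $-1$ for every such starting point $x$. This is possible because $|I|\ge2$.

With positive probability, $B(t)$ stays within a small $\eta$ of $tw$ on $[0,1]$. On this event, $|L|$ exceeds $\eta$ before we stop, since otherwise $Y(1)$ would lie outside the orthant. By optional stopping, the mean final value of $v\cdot Y$ is at least $1+c$. So the probability of stopping at $2$ is at least some $p_0\in(1/3,1/2)$.

The same holds at every scale. The gambler's ruin formula then gives, for large $M$, that $\Phi_s(x)\ge cs^{\alpha'}$ on $|x|=Ms$, where $2^{\alpha'}=(1-p_0)/p_0<2$. $\square$

For a harmonic $u$, write $o(s)=\sup_{|x|\le s}|u(x)-u(0)|$.

*Proof of Theorem 2(a).* Let $u$ be harmonic on $\{|x|<1\}$, with $|u|\le1$ and $u(0)=0$. Fix a small dyadic $t$. For dyadic $s\in[2t,1/2]$, let $K(s)\ge0$ be the least constant such that
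$$|u|\le o(t)+K(s)\Phi_t\quad\text{on }\{|x|=s\}.$$
By optional stopping, this inequality then holds on $\{t\le|x|\le s\}$. The support property gives $K(1/2)\le C$.

Let $s\ge4t$. The two functions $o(t)+K(s)\Phi_t\pm u$ are nonnegative and harmonic on $\{t<|x|<s\}$. Now $u$ is also harmonic at the origin, so $\mathbb E_0u(Y(\sigma_{s/2}))=0$. Each of the two functions is therefore at least $K(s)\Phi_t$ at some point of $\{|x|=s/2\}$. By Lemma 1, each is at least $cK(s)\Phi_t$ on all of that set. Hence
$$K(s/2)\le(1-c)K(s),$$
and so $K(s)\le Cs^\eta$ for some $\eta>0$.

By the Hölder estimate, there is a fixed dyadic $M$ with $o(t)\le o(Mt)/2$. On the other hand, Lemma 3 gives $o(Mt)\le o(t)+CK(Mt)/N(t)$. Therefore $o(t)\le Ct^{\alpha+\eta}$. $\square$

### 3.3. Lipschitz reflection

Suppose that $R$ is Lipschitz. So is $R_{II}$, as one sees by starting the other coordinates far from zero. It is also invertible: if $R_{II}w=0$, then both $l=w^+t$ and $l=w^-t$ solve the Skorokhod problem for $-R_{II}w^+t$.

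**Lemma 4.** *Let $R$ be Lipschitz, and let $u$ be harmonic on $\{|x|<1\}$ with $|u|\le1$. Let $t_1<t_2<\cdots$ be stopping times such that $Y(t_k)$ is interior and $L_i(t_{k+1})>L_i(t_k)$. Then*
$$\mathbb E_0\sum_k1(t_k<\sigma_{1/2})\,|R_i\cdot\nabla u(Y(t_k))|\le C .$$

*Proof.* We first show that $u$ is Lipschitz on $D(0,0.7)$, by the usual reverse Poincaré argument (Bakry et al. 2014). Let $P_t$ be the semigroup, and let $g$ be bounded and Lipschitz. Then $P_tg$ is Lipschitz, and it is smooth in the interior. Drive two copies of $Y$ by the same Brownian motion. For interior $x$ and almost every $s<t$, dominated convergence gives
$$|\nabla P_tg(x)|\le C\,\mathbb E_x|\nabla P_{t-s}g(Y(s))| .$$
The martingale $P_{t-s}g(Y(s))$ has quadratic variation at least $c\int|\nabla P_{t-s}g(Y(s))|^2ds$. Hence
$$t|\nabla P_tg|^2\le CP_t(g^2),\tag{3}$$
and this extends by approximation to bounded continuous $g$.

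Choose a continuous $g$ with $|g|\le1$ that equals $u$ on $D(0,0.9)$. By (2), $|g-P_tg|\le Ce^{-c/t}$ on $D(0,0.8)$. Write $g=P_1g+\sum_tP_t(g-P_tg)$, with the sum over dyadic $t<1$. Applying (3) and (2) to each term gives $|\nabla u|\le C$ on $D(0,0.7)$.

Next we perturb the process. It suffices to treat a bounded number of times $t_k$, at all of which $R_i\cdot\nabla u(Y(t_k))$ has the same sign. Let $Y^\epsilon$ be driven by the same Brownian motion as $Y$. At time $t_k$, displace $Y^\epsilon$ by $\epsilon R_i$, provided that this keeps it in the orthant and that it has visited face $i$ since any previous displacement.

At the first visit to face $i$ after a displacement, subtract $\epsilon R_i$ from the driving path and add $\epsilon$ to the $i$th regulator. This does not change $Y^\epsilon$. Thus $Y^\epsilon$ solves the Skorokhod problem for a path that stays within $\epsilon|R_i|$ of $B$, however many displacements occur. The Lipschitz bound applies to this path, because each jump can be interpolated linearly over an inserted time interval. Therefore $|Y^\epsilon-Y|\le C\epsilon$.

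The regulators also converge as $\epsilon\to0$. So on each sample path, all the displacements take place once $\epsilon$ is small. Between displacements $u(Y^\epsilon)$ is a martingale, and hence
$$\Big|\mathbb E\sum_{t_k<\sigma_{1/2}}\big(u(Y^\epsilon(t_k))-u(Y^\epsilon(t_k-))\big)\Big|=\big|\mathbb Eu(Y^\epsilon(\sigma_{1/2}))-\mathbb Eu(Y(\sigma_{1/2}))\big|\le C\epsilon .$$
Divide by $\epsilon$ and use dominated convergence. $\square$

*Proof of Theorem 2(b).* Let $u$ be as in Lemma 4. Let $F_i$ be the cube of radius $1/4$ around the point whose $i$th coordinate is $0$ and whose other coordinates are $3/2$. It meets only face $i$, and the sets $sF_i$ are disjoint for distinct dyadic $s$.

Call a dyadic $s\le1/8$ *good* if $o(s)>o(4s)/32$. We claim that for each good $s$ there are an index $i$ and a ball of radius $cs$ in the interior of $sF_i$ on which
$$|R_i\cdot\nabla u|\ge c\,o(s)/s.\tag{4}$$
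If not, rescale a sequence of counterexamples so that $s=1$, $u(0)=0$ and $o(4)=1$. By Lemma 1, a subsequence converges locally uniformly to a nonconstant function. The limit is analytic in the interior, and the gradients converge there. Since $R$ is invertible, some $R_i\cdot\nabla u$ is not identically zero in the limit. By analyticity it is not identically zero in $F_i$, which is a contradiction.

Consider an $s$-passage for a good $s$. By the support property, with probability at least $c$ it contains an interval during which $Y$ stays in $sF_i$, increases $L_i$, and finally enters the ball in (4). Record the end of the first such interval in each passage.

For a fixed $i$, these intervals are disjoint across passages and scales. So Lemma 4 applies to all the recorded times together. By Lemma 3, the mean number of $s$-passages before $\sigma_{1/2}$ is at least $cs^{-\alpha}$. With $\tilde o(s)=s^{-1-\alpha}o(s)$, we obtain
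$$\sum_{s\text{ good}}\tilde o(s)\le C .$$

If $s\le1/8$ is not good, then $\tilde o(s)\le\tilde o(4s)/2$, because $\alpha<1$. The sum over all dyadic $s\le1/2$ is therefore bounded too. Applying this to rescalings of $u-u(0)$ gives
$$\sum_{s\le t}\tilde o(s)\le C\,\tilde o(t)\qquad\text{for every dyadic }t\le1/2 .$$
Thus the tail sums decay geometrically, and $o(t)\le Ct^{1+\alpha+\eta}$ for some $\eta>0$. $\square$

### 3.4. Two dimensions

*Proof of Theorem 2(c).* A linear map turns $Y$ into a standard reflected Brownian motion in a wedge $\{0\le\arg z\le\varphi\}$, with $\varphi<\pi$. Let $\theta_1,\theta_2\in(-\pi/2,\pi/2)$ be the reflection angles, positive toward the vertex. Put $\alpha_0=(\theta_1+\theta_2)/\varphi$.

We use the functions of Varadhan and Williams (1985). For $\alpha_0\ne0$, the function $\operatorname{Re}(e^{-i\theta_1}z^{\alpha_0})$ is comparable to $|z|^{\alpha_0}$ and is harmonic for the process away from the vertex. For $\alpha_0=0$, use $\operatorname{Re}(e^{-i\theta_1}\log z)$. Optional stopping and Lemma 3 give $\alpha=\max(\alpha_0,0)$.

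Let $u$ be bounded and harmonic near the vertex. By Lemma 2, the analytic function
$$F(z)=e^{i\theta_1}z^{1-\alpha_0}(\partial_1u-i\,\partial_2u)$$
is real on both sides of the wedge. By part (a) and Lemma 2, it tends to zero at the vertex. Schwarz reflection in the variable $z^{\pi/\varphi}$, followed by the Schwarz lemma, gives $|F(z)|\le C|z|^{\pi/\varphi}\sup|u|$. Hence $\beta\ge\alpha_0+\pi/\varphi$.

If $\alpha_0\ge0$, then $\beta-\alpha\ge\pi/\varphi>1$. If $\alpha_0<0$, the oriented angle between the two reflection directions is $\pi-\varphi+\theta_1+\theta_2\in(-\pi,\pi)$. Its sine has the sign of $\det R$. So this angle is positive, which says that $\alpha_0+\pi/\varphi>1$. $\square$

## 4. Stein factor bounds for the SRBM

Fix $\kappa\in(0,1]$ with $\kappa<\gamma_*$. Let $h\in\mathrm{Lip}(1)$ if $\kappa<1$, and let $h\in\mathcal M_2$ if $\kappa=1$. Since $\alpha_I<1$, we can choose
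$$\alpha_I'>\alpha_I,\qquad\beta_I'<\min(\beta_I,2),\qquad \kappa<\gamma<\gamma'\le\min_I(\beta_I'-\alpha_I').\tag{5}$$
Also fix $\mu\in(1,2)$ larger than every $\beta_I'$.

### 4.1. The Poisson equation

We use two known consequences of (A2) and (A4). First, Dupuis and Williams (1994) construct a positive function $V\in C^2(\mathbb R^d_+\setminus\{0\})$, homogeneous of degree one, such that
$$b\cdot\nabla V\le-c\ \text{ everywhere},\qquad R_i\cdot\nabla V\le-c\ \text{ on face }i.\tag{6}$$
Second, with $\bar h=h-\mathbb Eh(Y)$, the geometric ergodicity proved by Budhiraja and Lee (2007) gives $|\mathbb E_x\bar h(Y(t))|\le Ce^{C|x|-ct}$. Hence
$$f(x)=\int_0^\infty\mathbb E_x\bar h(Y(t))\,dt$$
is well defined and continuous.

Let $\sigma$ be the hitting time of a large fixed cube. Itô's formula for $V^2$ gives $\mathbb E_x\int_0^\sigma(1+|Y|)\,dt\le C(1+|x|^2)$. Apply the strong Markov property at $\sigma$ to the truncations of the integral defining $f$. This gives
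$$|f(x)|\le C(1+|x|^2),\tag{7}$$
and shows that $f(Y(t))+\int_0^t\bar h(Y)$ is a martingale. By Lemma 2, away from the edges,
$$G_Yf=-\bar h,\qquad R_i\cdot\nabla f=0\ \text{ on face }i.\tag{8}$$

### 4.2. Local bounds

Call an affine function $q$ *admissible* for $D(x,s)$ if $R_i\cdot\nabla q=0$ whenever $x_i\le s$. Reflection inside the cube does not affect such a function. Define
$$\omega(x,s)=\min_{q\text{ admissible}}\Big\{\sup_{D(x,s)}|f-q|+(s\wedge1)^\mu\big(|\nabla q|+1+|x|+s\big)\Big\},$$
and let $q_{x,s}$ be a minimizer. The definition and (7) give
$$\omega(x',s')\le\omega(x,s)\ \text{ if }|x-x'|+s'\le s,\qquad \omega(x,s)\le C(1+|x|+s)^2.\tag{9}$$

**Proposition 1.** *(a) If $0<s\le\min(x_{(2)},1)$, then on $D(x,s/4)$,*
$$s|\nabla f-\nabla q_{x,s}|+s^2|\nabla^2f|+s^{2+\kappa}[\nabla^2f]_\kappa\le C\omega(x,s).$$

*(b) For each $\theta\in(0,1/2)$ there is an $s_\theta>0$ with the following property. If $|I|\geq2$, $s\le s_\theta$, $x_I=0$, and $x_j>s$ for $j\notin I$, then*
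$$\omega(x,\theta s)\le C\theta^{\beta_I'}\omega(x,s).$$
*The constant $C$ does not depend on $\theta$.*

The proof needs a lemma that accounts for the directions along an edge.

**Lemma 5.** *Let $u$ be harmonic for $\widehat Y^I$ on $\{|x|<1\}$, with $|u|\le1$. There is an affine $q$ with $|\nabla q|\le C$ and $R_i\cdot\nabla q=0$ for $i\in I$, such that $|u(x)-q(x)|\le C|x|^{\beta_I'}$.*

*Proof.* Write $x=(y,z)$ with $y=x_I$. Translations in $z$ preserve harmonicity. Apply the Hölder estimate repeatedly to difference quotients, as in Caffarelli and Cabré (1995, Section 5.3). It follows that $\nabla_zu$ exists, is harmonic, and is bounded by $C$ on $D(0,3/4)$.

We claim that, for $\nu\in[1,2]$ and $\beta<\min(\nu,\beta_I)$,
$$|u(y,z)-u(y,0)|\le C|x|^\nu\quad\text{implies}\quad|u(x)-u(0)|\le C|x|^\beta.\tag{10}$$
For $s\le1/2$, let $\tilde u(y)=\mathbb E_yu(Y^I(\sigma_s),0)$. This function is harmonic for $Y^I$ on $\{|y|<s\}$. Start $\widehat Y^I$ at $(y,0)$. By (1) and (2), $\sup_{t\le\sigma_s}|\widehat Y^I(t)|/s$ has bounded moments of every order. Optional stopping at $\sigma_s$, or on leaving $D(0,3/4)$ if that is earlier, gives $|u(y,0)-\tilde u(y)|\le Cs^\nu$.

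Thus the oscillation $o(s)$ of $u(\cdot,0)$ satisfies $o(\theta s)\le C\theta^{\beta''}o(s)+Cs^\nu$ for any $\beta''<\beta_I$. Taking $\beta''>\beta$, fixing a small $\theta$, and iterating proves (10).

With $\nu=1$, this proves the lemma if $\beta_I\le1$, with $q$ constant. Now suppose that $\beta_I>1$. Then $R_{II}$ is invertible, since otherwise $Y^I$ would have a nonconstant linear harmonic function. So there is an affine $q$ with $q(0)=u(0)$, $\nabla_zq=\nabla_zu(0)$, and $R_i\cdot\nabla q=0$ for $i\in I$.

The case $\nu=1$, applied to $\nabla_zu$, gives $|\nabla_z(u-q)|\le C|x|^{\nu-1}$ on $D(0,1/2)$ for every $\nu<2$. Apply (10) to $u-q$. $\square$

*Proof of Proposition 1.* Put $g=f-q_{x,s}$ and $\psi=\bar h+b\cdot\nabla q_{x,s}$. By admissibility, $g(Y)+\int\psi(Y)$ is a martingale in $D(x,s)$. On this cube,
$$|g|\le\omega(x,s),\qquad s^2|\psi|\le Cs^{2-\mu}\omega(x,s).$$
Part (a) is Lemma 2 applied on $D(x,s/2)$.

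For part (b), let $u(y)$ be the mean of $g$ at the exit from $D(x,s)$, for the driftless process started at $y$. By Girsanov's theorem, Pinsker's inequality and (2), the exit laws with and without drift differ by at most $Cs$ in total variation. Hence
$$|g-u|\le C(s+s^{2-\mu})\,\omega(x,s).$$
For small $s$, this is at most $\theta^2\omega(x,s)$.

After rescaling, Lemma 5 gives an admissible $q$ with $|\nabla q|\le C\omega(x,s)/s$ and $|u-q|\le C\theta^{\beta_I'}\omega(x,s)$ on $D(x,\theta s)$. Use $q_{x,s}+q$ in the definition of $\omega(x,\theta s)$. The second term in that definition is at most $C\theta^\mu\omega(x,s)$, because $\mu>1$. $\square$

## 5. The BAR and its boundary terms

### 5.1. The embedded chain

Let $\Xi=(Q_H,r^a,r^s)$. Boundary terms are difficult because $\Xi$ may be atypically large when a station idles. We avoid this by observing the network only at the integer times when $|\Xi|\le K_0$, for a suitable constant $K_0$. Let $\{Z_n\}$ be the resulting Markov chain, and let $\tau\ge1$ be the duration of its first step. The next lemma is proved in Appendix A.

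**Lemma 6.** *There are constants $K_0$ and $p>3$ such that the following holds for small $\delta$. The set $\{|\Xi|\le K_0\}$ is reached at an integer time from every state, almost surely. There are functions $X_n=X(Z_n)\in\mathbb R^d_+$ and matrices $\Theta_n=\Theta(Z_n)$, with $|X_n-\delta Q_L|\le C\delta$ and $|\Theta_n|\le C$, such that from every $Z_0$,*
$$X_1-X_0=\delta(\xi+R\ell)+\delta^2b\tau,\qquad\mathbb E\xi=0,\qquad\ell\ge0,\tag{11}$$
$$\big|\mathbb E\big(\xi\xi^{\mathsf T}-\tau\Sigma-\Theta_1+\Theta_0\big)\big|\le C(\delta+\mathbb E|\ell|).\tag{12}$$
*There is also a variable $\zeta$ with $\mathbb E\zeta^p\le C$ that dominates $\tau$, $|\xi|$, $|\ell|$, $|X_1-X_0|/\delta$, and the variation of $Q$ during the step. Moreover, $\ell_i=0$ unless the $i$th coordinate of $X_0$ is at most $\delta\zeta$.*

A stationary distribution of the network, conditioned on $|\Xi|\le K_0$, is stationary for $\{Z_n\}$. Let $X$ denote $X_0$ under this conditioned law. We first show that
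$$\mathbb E|X|^2\le C.\tag{13}$$

For $X_0=x\ne0$, we have
$$V(X_1)-V(x)\le\delta\nabla V(x)\cdot\xi-c\delta^2+C\delta^2\zeta^2/|x| .$$
When $\delta\zeta$ is a small fraction of $|x|$, this follows from Taylor's theorem and (6). Otherwise it follows because $V$ is Lipschitz. Expanding the cube gives $\mathbb E(V^3(X_1)\mid Z_0)-V^3(x)\le\delta^2(C-c|x|^2)$. Such a drift inequality bounds the mean under every stationary law (Glynn and Zeevi 2008), which proves (13).

### 5.2. Occupation near faces and edges

**Lemma 7.** *(a) For $\delta\le s\le1$, $t\ge\delta$, and any $z$ and $i$,*
$$\mathbb P\big(X\in D(z,s),\ X\cdot e_i\le t\big)\le C\,(t/s)\,\mathbb P(X\in D(z,2s)).$$

*(b) For each $\theta\in(0,1)$ there is a $K_\theta$ with the following property. If $|I|\geq 2$, $K_\theta\delta\le s\le1/K_\theta$, $z_I=0$, and $z_j\ge4s$ for $j\notin I$, then*
$$\mathbb P\big(X\in D(z,s),\ |X_I|\le\theta s\big)\le C\theta^{2-\alpha_I'}\,\mathbb P(X\in D(z,2s)).$$
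*The constant $C$ does not depend on $\theta$.*

*Proof.* Index the variables of Lemma 6 by the step, and let step $n$ advance a clock by $\delta^2\tau_n$. Doob's inequality and (1) give, from any initial state,
$$\mathbb E\Big(\max_{k\le n}|X_k-X_0|+\delta\sum_{k\le n}|\ell_k|\Big)\le C(\delta\sqrt n+\delta^2n).\tag{14}$$

*Step 1: a qualitative limit.* Take any initial states and any $s\le1$ with $\epsilon=\delta/s\to0$. Rescale space by $s$ and the clock by $s^2$. Sum (12) over $O(\epsilon^{-2})$ steps and multiply by $\epsilon^2$. The terms in $\ell$ vanish in the limit by (14). The terms in $\Theta$ telescope, up to a vanishing martingale. So the predictable variation of $\epsilon\sum\xi_k$ is asymptotic to $\Sigma$ times the rescaled clock. The Lindeberg condition follows from the bound on $\mathbb E\zeta^p$, and hence $\epsilon\sum\xi_k$ converges to $B$.

Suppose also that $s\to0$. Pass to a subsequence on which each rescaled initial coordinate converges or tends to infinity, and discard the latter coordinates. The rest solve a perturbed Skorokhod problem, in which pushing occurs within a vanishing distance of the faces. Up to a vanishing drift, the driving term is a martingale with locally bounded second moments that converges to $B$. These are the hypotheses of the invariance principle of Williams (1998a, Theorem 4.1 and Proposition 4.2). Hence the remaining coordinates converge to a driftless SRBM.

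*Step 2: localization.* Start in $D(z,s)$. Let $\nu$ be the first step at which the chain has left $D(z,2s)$ or the clock has reached $s^2$. Then $\nu\le2s^2/\delta^2$. By (14) and Markov's inequality, $\mathbb E\nu\ge cs^2/\delta^2$.

Let $F\subset D(z,s)$. Suppose that, from every such start, the mean number of visits to $F$ before $\nu$ is at most $\eta s^2/\delta^2$. Then
$$\mathbb P(X\in F)\le C\eta\,\mathbb P(X\in D(z,2s)).\tag{15}$$
To see this, begin a run of this kind whenever the stationary chain is in $D(z,s)$ and no run is under way. The runs contain all visits to $F$, and they stay in $D(z,2s)$. Sum over the runs that begin before step $n$, divide by $n$, and let $n\to\infty$.

*Step 3: part (a).* We may assume that $K\delta\le t\le s$ for a large constant $K$. Within a run, begin a block whenever the $i$th coordinate is at most $t$ and no block is under way. End the block when the clock has advanced by $t^2$.

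By the martingale limit in Step 1, the driving term lowers this coordinate by $2t$ during a block with probability at least $c$. In that case $\delta\sum|\ell_k|$ grows by at least $ct$. By (14), the mean number of blocks is at most $Cs/t$. Each has at most $2t^2/\delta^2$ steps, so (15) applies with $\eta=Ct/s$.

*Step 4: part (b).* Let $F=D(z,s)\cap\{|x_I|\le\theta s\}$. Since $\tau\ge1$, the number of visits to $F$ during a run, multiplied by $\epsilon^2$, is at most $\epsilon^2$ plus the rescaled clock time in $[0,1]$ spent in $F$ before leaving $D(z,2s)$.

These constraints are closed. So along any sequence with $s\to0$ and $\delta/s\to0$, Step 1 bounds the upper limit of the mean by
$$\sup_x\mathbb E_x\int_0^{\sigma_3}1(|Y^I|\le\theta)\,dt=\theta^2N_I(\theta/3)\le C\theta^{2-\alpha_I'} .$$
Twice this bound therefore holds uniformly once $K_\theta$ is large. Apply (15). $\square$

We can now average the Stein factors under the law of the network.

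**Proposition 2.** *Let $E_m(s)=\mathbb E\big(1(X_{(m)}\le s)\,\omega(X,s)\big)$. For $m\ge2$ and $\delta\le s\le4$,*
$$E_m(s)\le Cs^{2+\gamma}.$$

*Proof.* Fix a small $\theta$, and let $K_\theta\delta\le s\le1/K_\theta$. Enlarge $K_\theta$ so that Proposition 1(b) applies. We claim that
$$E_m(\theta s)\le C\theta^{2+\gamma'}E_m(4s)+E_{m+1}(4s).\tag{16}$$

The event $X_{(m+1)}\le4s$ contributes at most the last term. Any other point $x$ with $x_{(m)}\le\theta s$ has a set $I$ of $m$ coordinates that are at most $\theta s$, and its other coordinates exceed $4s$. It lies in some $D(z,s)$ with $z\in s\mathbb Z^d$, $z_I=0$, and $z_j\ge4s$ for $j\notin I$.

Let $x'$ be $x$ with its $I$-coordinates set to zero. By (9) and Proposition 1(b), for every $y\in D(z,2s)$,
$$\omega(x,\theta s)\le\omega(x',2\theta s)\le C\theta^{\beta_I'}\omega(x',s)\le C\theta^{\beta_I'}\omega(y,4s).$$
Every such $y$ has $y_{(m)}\le4s$. Apply Lemma 7(b) and sum over $I$ and $z$. The cubes $D(z,2s)$ have bounded overlap, so (5) gives (16).

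Choose $\theta$ with $C\theta^{2+\gamma'}4^{2+\gamma}\le\theta^{2+\gamma}/2$. We use downward induction on $m$, starting from $E_{d+1}=0$. Let $M$ be the supremum of $E_m(s)/s^{2+\gamma}$ over $\theta K_\theta\delta\le s\le4$.

By (9) and (13), $M$ is finite, and the ratio is at most $C$ for $s\ge\theta/K_\theta$. Inequality (16) and the induction hypothesis give $M\le M/2+C$. The remaining values of $s$ are of order $\delta$ and follow by monotonicity. $\square$

### 5.3. Putting everything together

*Proof of Theorem 1.* Let $\rho(x)=\max(\delta,\min(x_{(2)},1))$. Define
$$(g(x),H(x))=\begin{cases}(\nabla f(x),\nabla^2f(x)),&x_{(2)}\ge\delta,\\(\nabla q_{x,\delta},\,0),&x_{(2)}<\delta.\end{cases}$$
Consider one stationary step, and write $x=X_0$. Define the remainder
$$\begin{aligned}\mathcal R={}&f(X_1)-f(x)-\delta g(x)\cdot\xi-\tfrac12\delta^2H(x):(\xi\xi^{\mathsf T}-\tau\Sigma)+\delta^2\tau\bar h(x)\\&-\tfrac12\delta^2(H(X_1)-H(x)):\Theta_1 .\end{aligned}$$

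The BAR of the chain says that the increments of $f(X_n)$ and of $H(X_n):\Theta_n$ have mean zero. Both are integrable by (13). Together with (11) and (12), this yields
$$\delta^2|\mathbb E\,\tau\bar h(X)|\le\mathbb E|\mathcal R|+C\delta^2\,\mathbb E\big(|H(X)|(\delta+|\ell|)\big).\tag{17}$$

Put $s_j=2^j\rho(x)$ and $\omega_j=\omega(x,s_j)$. We claim that
$$|\mathcal R|\le C\sum_{j\ge0}\Big(\frac{\delta\zeta}{s_j}\Big)^{2+\kappa}\omega_j+C\Big(\frac{\delta\zeta}{s_0}\Big)^2\omega_0\,1(x_{(1)}\le\delta\zeta).\tag{18}$$
By Proposition 1(a), the right-hand side also bounds $\delta^2|H(x)|(\delta+|\ell|)$.

*Short steps.* Suppose that $\delta\zeta\le s_0/4$. Then $x_{(2)}\ge\delta$, and the step stays in the cube where Proposition 1(a) applies. Taylor's theorem and (8) give
$$\mathcal R=\delta\nabla f(x)\cdot R\ell+\tfrac12H(x):\big((X_1-x)(X_1-x)^{\mathsf T}-\delta^2\xi\xi^{\mathsf T}\big)+O\big((\delta\zeta/s_0)^{2+\kappa}\omega_0\big).$$
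If $\ell_i>0$, then $x_i\le\delta\zeta$. The boundary condition in (8) then gives $|R_i\cdot\nabla f(x)|\le C\delta\zeta\omega_0/s_0^2$. So the first two terms are at most $C\delta^2(\zeta|\ell|+\delta\zeta^2)\omega_0/s_0^2$, which implies (18).

*Long steps.* Suppose that $\delta\zeta>s_0/4$. Let $J$ be the first index with $s_J\ge6\delta\zeta$, and write $q_j=q_{x,s_j}$. Admissibility gives $\nabla q_J\cdot R\ell=0$, so
$$f(X_1)-f(x)=\nabla q_J\cdot(\delta\xi+\delta^2b\tau)+O(\omega_J).$$
Both $q_j$ and $q_{j+1}$ approximate $f$ on $D(x,s_j)$. Hence $|\nabla q_J-g(x)|\le C\sum_{j\le J}\omega_j/s_j$. By Proposition 1(a) and the definition of $\omega$,
$$|g(x)|+|H(x)|+|\bar h(x)|\le C\omega_0/s_0^2 .$$
Also $\rho(X_1)\le5\delta\zeta$, so $\delta^2|H(X_1)|\le C\omega(X_1,\rho(X_1))\le C\omega_J$. These bounds imply (18), because $\delta\zeta/s_j\ge1/12$ for $j\le J$.

*Interior and edge terms.* The conditional mean of $\zeta^{2+\kappa}$ is bounded. Round each $s_j$ up to a dyadic number, and use Proposition 2, (9) and (13). The first term of (18) has mean at most
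$$C\delta^{2+\kappa}\Big(\sum_{\delta\le s<1}s^{-2-\kappa}E_2(s)+\sum_{s\ge1}s^{-2-\kappa}\,\mathbb E(1+|X|+s)^2\Big)\le C\delta^{2+\kappa},$$
where the sums are over dyadic $s$ and we used $\gamma>\kappa$.

*Face terms.* We have
$$\mathbb E\big(\zeta^21(x_{(1)}\le\delta\zeta)\mid Z_0\big)\le C(1+x_{(1)}/\delta)^{2-p}.$$
Since $p>3$, summing Lemma 7(a) over dyadic $t$ gives
$$\mathbb E\big(1(X\in D(z,s))(1+X_{(1)}/\delta)^{2-p}\big)\le C(\delta/s)\,\mathbb P(X\in D(z,2s)).$$
For each dyadic $s\in[\delta,1]$, cover $\{s/2<\rho\le s\}$ by the lattice cubes $D(z,s)$ that meet it. By (9), the second term of (18) has mean at most
$$C\delta^2\Big(\delta+\sum_{\delta\le s<1}\frac\delta s\,s^{-2}E_2(4s)\Big)\le C\delta^2\Big(\delta+\sum_{\delta\le s<1}(\delta/s)^\kappa s^\gamma\Big)\le C\delta^{2+\kappa}.$$
Inequality (17) now gives $|\mathbb E\,\tau\bar h(X)|\le C\delta^\kappa$.

*Return to the time-stationary law.* We use Kac's formula, the discrete form of Palm inversion:
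$$\mathbb E\bar h(\delta Q_L)=\frac1{\mathbb E\tau}\,\mathbb E\sum_{t=0}^{\tau-1}\bar h(\delta Q_L(t)).$$
The left-hand side is time-stationary, and the right-hand side refers to a stationary step of the chain. Each summand is within $C\delta\zeta$ of $\bar h(X)$. Since $1\le\tau\le\zeta$, we get $|\mathbb E\bar h(\delta Q_L)|\le C\delta^\kappa$.

This is part (a) when $\kappa<1$ and part (b) when $\kappa=1$. The same formula gives $\mathbb E|Q_H|\le\mathbb E\zeta(K_0+\zeta)\le C$. $\square$

## 6. Future directions

**The exact exponent.** We do not know whether a priority network satisfying (A1)–(A4) can have an error of larger order than $\delta$ for smooth test functions. By our results, an example needs at least three stations and a reflection matrix that is not Lipschitz. When $\gamma_*>1$, our Wasserstein bound gives every exponent below one, but not the endpoint.

**Other disciplines.** Section 5 uses the network only through Lemma 6, which requires the collapsed coordinates to return quickly to a bounded set. Under multiclass first-come-first-served service, these coordinates fluctuate on a scale that grows with the workload. That case needs a different embedded chain.

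**Explicit constants.** Our use of compactness leaves the constants unspecified. It would be useful to know how they depend on the number of stations.

## Appendix A. The embedded chain: supporting proofs

*Proof of Lemma 6.* Let $p'>3$ be the moment order in (A1).

*Return times.* We adapt the fluid argument of Dai and Meyn (1995). We claim that there are $t_1$, $K_0$ and $\delta_0$ such that
$$\big\|\Xi(\lceil t_1x\rceil)\big\|_{p'}\le x/2\qquad\text{whenever }\delta\le\delta_0\text{ and }x=|\Xi(0)|\ge K_0,\tag{19}$$
regardless of $Q_L(0)$.

Take any sequence with $x\to\infty$ and $\delta\to0$, and scale time and space by $x$. By the strong law of large numbers, the subsequential limits are delayed fluid solutions. These satisfy the priority constraints and, componentwise,
$$Q(t)=Q(0)+a(t-\bar r^a)^+-A(T(t)-\bar r^s)^+,\qquad|Q_H(0)|,\ |\bar r^a|,\ |\bar r^s|\le1 .$$
On a bounded time interval, an infinite coordinate of $Q_L(0)$ can be replaced by a large finite one without affecting $T$ or $Q_H$.

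We show that $T_k(t)/t\to\lambda_km_k$ as $t\to\infty$, uniformly over delayed solutions. Rescale any sequence of them by factors tending to infinity. Every limit is an ordinary fluid solution with $Q_H(0)=0$, so $Q_H\equiv0$ by (A3). Multiplying the fluid equation by $RW$ gives $Q_L=Q_L(0)+R\Lambda$, where $\Lambda$ is the unused capacity. By (1), $\Lambda\equiv0$. Thus $Q$ is constant and $T_k(t)=\lambda_km_kt$, as required.

All the delays are therefore exhausted by a fixed time, at which $|Q_H|\le C$. By (A3), $Q_H=0$ at a later fixed time $t_1$.

The scaled event counts have bounded moments of every order, so $Q_H(\lceil t_1x\rceil)/x\to0$ in $L^{p'}$. The initial residual clocks are at most $x$, and they have expired with probability tending to one. By Wald's identity, the largest clock sampled since time zero has $p'$th moment $O(x)$. Hence $\Xi(\lceil t_1x\rceil)/x\to0$ in $L^{p'}$, which proves (19).

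Apply (19) repeatedly until $|\Xi|\le K_0$. The durations of the successive stages have geometrically decreasing $L^{p'}$ norms, so the set is reached almost surely. If $|\Xi(0)|\le K_0$, then $\|\Xi(1)\|_{p'}\le C$, and therefore $\|\tau\|_{p'}\le C$.

The number of events by time $t$ is dominated by a sum $\bar N(t)$ of renewal counts, and $\sup_{t\ge1}\bar N(t)/t$ has moments of every order. By Hölder's inequality, the number $\mathcal N$ of events in $(0,\tau]$ satisfies $\|\mathcal N\|_p\le C$ for any fixed $p\in(3,p')$.

*The compensated process.* Following Braverman and Scully (2024), put
$$\widetilde Q=Q-\operatorname{diag}(a)r^a+Ar^s .$$
At a class $k$ arrival, it jumps by $(1-a_kU_k)e_k$. At a class $k$ completion, it jumps by $\phi_k-e_k+S_kAe_k$. The variables in these jumps are newly sampled, and both jumps have mean zero. Let $\mathcal J(t)$ be the martingale formed by summing them, and let $T_k(t)$ be the work given to class $k$. Then
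$$\widetilde Q(t)=\widetilde Q(0)+at-AT(t)+\mathcal J(t).\tag{20}$$

Let $\Lambda_j(t)=(1+\delta\chi_j)t-\sum_{k\text{ at }j}T_k(t)$. Since $Wa$ is the all-ones vector, (20) gives
$$RW\widetilde Q(t)=RW\widetilde Q(0)+RW\mathcal J(t)+\delta bt+R\Lambda(t).\tag{21}$$
The vector $RW\widetilde Q$ equals $Q_L$ plus a linear function of $\Xi$. Define $X=\delta(RW\widetilde Q+K_1\mathbf 1)$, with $K_1$ large enough that $X\ge0$ when $|\Xi|\le K_0$. Then (11) holds with $\xi=RW\mathcal J(\tau)$ and $\ell=\Lambda(\tau)$.

Take $\zeta=C(\tau+\mathcal N)$ with $C$ large. It dominates $|\xi|$ by (21), because $\Xi$ is bounded at both ends of the step. It clearly dominates the other quantities in the lemma. If $\ell_i>0$, station $i$ empties during the step. Its lowest class then started with at most $\mathcal N$ customers, which proves the last assertion of the lemma.

*The covariance.* Let $\mathcal N_k^a$ and $\mathcal N_k^s$ count the class $k$ arrivals and completions during the step. Let $\Delta$ denote the change over the step. By orthogonality of martingale increments,
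$$\mathbb E\mathcal J(\tau)\mathcal J(\tau)^{\mathsf T}=\sum_k\mathbb E\mathcal N^a_k\operatorname{Cov}(a_kU_ke_k)+\sum_k\mathbb E\mathcal N_k^s\operatorname{Cov}(\phi_k+S_kAe_k).$$
Wald's identity and (20) give
$$\mathbb E\mathcal N_k^a=a_k\mathbb E(\tau+\Delta r_k^a),\qquad m_k\mathbb E\mathcal N_k^s=\mathbb E\big(\lambda_km_k\tau-(A^{-1}\Delta\widetilde Q)_k+\Delta r_k^s\big).$$
Now $\widetilde Q$ is a linear function of $RW\widetilde Q$ and $\Xi$. By (21), $|\mathbb E\Delta(RW\widetilde Q)|\le C(\delta+\mathbb E|\ell|)$. Substituting proves (12), with $\Theta$ a fixed linear function of $\Xi$. $\square$

## Appendix B. Verifying the assumptions

*Fluid stability implies (A4).* Let $(y,l)$ solve the Skorokhod problem for $x+bt$. By (1), both paths are Lipschitz with a constant that does not depend on $x$. Set
$$Q_L(t)=y(\delta t),\qquad Q_H=0,\qquad T(t)=A^{-1}(at-Q(t)+Q(0)).$$
For small $\delta$, we have $\dot T_k=\lambda_km_k+O(\delta)>0$. The unused capacity is $l(\delta t)$. Thus $(Q,T)$ is a fluid solution. If all fluid solutions drain, then $y$ tends to zero.

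*Proof of Corollary 1.* Let $d=2$, and suppose that $\det R<0$. Since $R$ is completely-$\mathcal S$, all its entries are then positive, and $b_1<0$. Start at the origin and take $l_1(t)=-b_1t/R_{11}$ and $l_2=0$. This gives $y_1=0$ and $y_2(t)=-t\chi_2\det R/R_{11}\to\infty$, contradicting (A4). So $\det R>0$, and Theorem 2(c) applies.

For an ordered network, list the stations by the number of their lowest-priority class. Then $W_L$ is triangular with a positive diagonal, and so is $R$. Hence $R$ is completely-$\mathcal S$ and Lipschitz. Assumption (A4) follows one coordinate at a time: once the earlier coordinates stay at zero, coordinate $j$ has drift $-R_{jj}\chi_j<0$.

For (A3), scale so that $|Q_H(0)|\le1$, and use induction on the class number. Suppose that after a bounded time every class $l<k$ receives work at rate $\lambda_lm_l$. Class $k$ then has inflow rate $\lambda_k$.

If $k$ is the lowest class at its station, the capacity left for it is exactly $\lambda_km_k$. It receives work at that rate whether or not it is empty. Otherwise the capacity left is strictly larger. The class then empties within a further bounded time, and afterward receives work at rate $\lambda_km_k$. This completes the induction, and Theorem 2(b) applies. $\square$
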